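\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hup}{\mathbb H}
\newcommand{\Hbar}{\overline{\mathbb H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}(1/2)}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Starlikeness for Loewner Driving Functions]
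{Starlikeness for the Loewner Driving Functions of Simple Curves and Quasislits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C55, 30C62, 30C20}
\keywords{Loewner equation, driving function, simple curve, quasislit, starlike set}

\begin{document}

\begin{abstract}
Angel asked whether a Loewner driving function that generates a curve still does so after multiplication by a constant $r\in(0,1)$. Lind, Marshall and Rohde gave a counterexample in which the initial curve is not simple. We settle the question for simple curves and for quasislits. For simple curves the answer is no: there is a function $\lambda$ with $1/2$-H\"older norm $4$ that generates no curve, although $c\lambda$ generates a simple curve for every positive $c\ne1$. For quasislits the answer is yes: their driving functions form an open starlike, and hence contractible, subset of $\Lip$. This subset is not convex.
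\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Loewner equation encodes a growing family of plane sets by one real function. The functions form a vector space, but it is hard to see what the linear operations do to the sets. Even multiplication by a constant changes their topology, as the phases of the Schramm--Loewner evolution show~\cite{RS}.

Let $\lambda:[0,T]\to\R$ be continuous. The solution of
\begin{equation}\label{eq:loewner}
 \partial_tg_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z,
\end{equation}
maps a subdomain $H_t$ of the upper half-plane $\Hup$ conformally onto $\Hup$. We say that $\lambda$ \emph{generates a curve} if there is a continuous $\gamma:[0,T]\to\Hbar$ such that each $H_t$ is the unbounded component of $\Hup\setminus\gamma[0,t]$. The curve is \emph{simple} if $\gamma$ is injective and $\gamma(0,T]\subset\Hup$. It is a \emph{quasislit} if it is the image of $[0,i]$ under a quasiconformal self-map of $\Hup$ fixing $\infty$. Let $\cS$ and $\cQ$ be the classes of driving functions of simple curves and of quasislits, and let $\Lip$ consist of the functions with
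\[
 \|\lambda\|=\sup_{s<t}\frac{|\lambda(t)-\lambda(s)|}{\sqrt{t-s}}<\infty .
\]

Marshall and Rohde~\cite{MR} proved that $\cQ\subset\Lip$ and that $\cQ$ contains all functions of small norm. Lind~\cite{Lind} found the sharp constant:
\begin{equation}\label{eq:lind}
 \|\lambda\|<4\quad\Longrightarrow\quad\lambda\in\cQ .
\end{equation}
Another proof is due to Rohde, Tran and Zinsmeister~\cite{RTZ}. The class $\cQ$ also contains functions of arbitrarily large norm; see Schlei\ss inger~\cite{Sch} for self-similar examples.

These results suggest that shrinking a driving function should improve its curve. Angel asked whether the driving functions that generate curves form a starlike set, that is, whether $r\lambda$ generates a curve whenever $\lambda$ does and $0<r<1$ (see~\cite{LMR}). Lind, Marshall and Rohde~\cite{LMR} answered this in the negative. They constructed an infinite spiral whose driving function generates no curve, while all its other positive multiples do. The larger multiples, however, end in a collision and do not belong to $\cS$. Their example therefore does not decide whether $\cS$ or $\cQ$ is starlike, and to our knowledge both cases have remained open.

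In Section~\ref{sec:collisions} we show that if $\lambda\in\cS$ and $0<r<1$, then $r\lambda$ generates either a simple curve or no curve at all. In Section~\ref{sec:counter} we show that the second alternative occurs, for every $r$ and at the smallest norm that~\eqref{eq:lind} allows. In Sections~\ref{sec:hitting} and~\ref{sec:topology} we prove that $\cQ$ is open and starlike but not convex. We end with two questions.

\section{Collisions on the real line}\label{sec:collisions}

For $s\le t$, let $g_{s,t}$ be the solution of~\eqref{eq:loewner} started at time $s$, and put $f_{s,t}=g_{s,t}^{-1}$ and $f_t=f_{0,t}$. For $z\in\Hup$ and $0\le u\le t$, the function $Z_u=f_{t-u,t}(z)-\lambda(t-u)$ satisfies
\begin{equation}\label{eq:back}
 Z_u=z-\lambda(t-u)-\int_0^u\frac{2\,dv}{Z_v},
 \qquad
 f_{t-u,t}'(z)=\exp\int_0^u\frac{2\,dv}{Z_v^2}.
\end{equation}
It follows that
\begin{equation}\label{eq:box}
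\begin{gathered}
 \im z\le\im f_t(z)\le\sqrt{(\im z)^2+4t},\\
 \min\{\re z,\min\lambda\}\le\re f_t(z)\le\max\{\re z,\max\lambda\}.
\end{gathered}
\end{equation}
We use the following standard facts; see~\cite[Theorem~4.1]{RS} and~\cite[Chapter~4]{Lawler}. The function $\lambda$ generates a curve if and only if the limit $\gamma(t)=\lim_{y\downarrow0}f_t(\lambda(t)+iy)$ exists for every $t$ and is continuous in $t$. In that case $\gamma$ is the curve, and each $f_t$ extends continuously to $\Hbar$.

We say that $\lambda$ has \emph{no collisions} if, for every $s$ and every real $x\ne\lambda(s)$, the real solution $g_{s,t}(x)$ exists on all of $[s,T]$. The next lemma is the deterministic part of the proof in~\cite{RS} that $\mathrm{SLE}_\kappa$ is simple for $\kappa\le4$.

\begin{lemma}\label{lem:simple}
Suppose that $\lambda$ generates a curve $\gamma$. Then $\gamma$ is simple if and only if $\lambda$ has no collisions.
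\end{lemma}
\begin{proof}
Let $\gamma$ be simple and let $x\ne\lambda(s)$ be real. The closure of $g_s(\gamma(s,T])$ meets $\R$ only at $\lambda(s)$. By reflection, the maps $g_{s,t}$ extend conformally to a fixed disk about $x$, continuously in $t$. For $t>s$ we have $f_{s,t}(\lambda(t)+iy)\to g_s(\gamma(t))\ne x$ as $y\downarrow0$, so $g_{s,t}(x)\ne\lambda(t)$. Hence~\eqref{eq:loewner} holds at $x$ throughout $[s,T]$.

Conversely, assume that there are no collisions, and let $s<t$. Since $\gamma$ is not constant on any interval, there is $s'\in(s,t)$ with $\gamma(s')\ne\gamma(t)$. Let $\zeta\in\Hbar$ be a limit point of $f_{s',t}(\lambda(t)+iy)$ as $y\downarrow0$. Then $f_{s'}(\zeta)=\gamma(t)$, so $\zeta\ne\lambda(s')$. If $\zeta$ were real, then $g_{s',t}$ would be continuous near $\zeta$ with $g_{s',t}(\zeta)\ne\lambda(t)$, contrary to the choice of $\zeta$. Thus $\gamma(t)\in H_{s'}$, which is disjoint from $\R\cup\gamma[0,s]$.
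\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $\lambda\in\cS$ and $0<r<1$. If $r\lambda$ generates a curve, then $r\lambda\in\cS$.
\end{proposition}
\begin{proof}
Let $\xi$ be a real solution for $r\lambda$ started at time $s$. By symmetry we may assume that $U=\xi/r-\lambda$ is positive. Let $X+\lambda$ be the real solution for $\lambda$ with $X(s)=U(s)/2$. As long as $\xi$ exists,
\[
 (U-X)'=\frac{2}{r^2U}-\frac2X\ge-\frac{2(U-X)}{UX},
\]
so $U>X$. By Lemma~\ref{lem:simple}, $X$ has a positive minimum on $[s,T]$. Thus $r\lambda$ has no collisions, and the lemma applies again.
\end{proof}

We also need a uniform estimate for Lipschitz driving functions.

\begin{lemma}\label{lem:lipschitz}
Every Lipschitz function $\lambda$ belongs to $\cS$. If $f_t^c$ denotes the inverse map for $c\lambda$, then $(c,t,z)\mapsto f_t^c(z)$ is continuous on $\R\times[0,T]\times\Hbar$.
\end{lemma}
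\begin{proof}
Let $|\lambda'|\le L$ with $L>0$. In~\eqref{eq:back} we have $Z_u'=-2/Z_u+\lambda'(t-u)$ almost everywhere. Integrating $Z'/Z$ gives
\begin{equation}\label{eq:square}
 \bigl(f_t(z)-\lambda(0)\bigr)f_t'(z)
 =\bigl(z-\lambda(t)\bigr)\exp\int_0^t\frac{\lambda'(t-u)}{Z_u}\,du .
\end{equation}
On a component of $\{u:|Z_u|<1/L\}$ we have $(\re Z^2)'\le-2$ and $|(Z^2)'|\le6$. By the first inequality, such a component contributes at most $2/L$ to $\int du/|Z_u|$. By the second, at most $1+8L^2T$ components meet $\{|Z_u|\le1/(2L)\}$. Therefore the exponential in~\eqref{eq:square} is bounded in terms of $L$ and $T$.

Thus $(f_t-\lambda(0))^2$ is Lipschitz, and $f_t$ is $1/2$-H\"older, on bounded subsets of $\Hup$. For the maps $f_t^c$, the constants are uniform in $t$ and locally uniform in $c$. Joint continuity for $z\in\Hup$ follows from~\eqref{eq:back}, so it extends to $\Hbar$. In particular, $\lambda$ generates a curve. The distance from a real solution to $\lambda$ increases whenever it is less than $2/L$, so there are no collisions.
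\end{proof}

\section{The simple-curve counterexample}\label{sec:counter}

\begin{theorem}\label{thm:simple}
There is a function $\lambda$ with $\|\lambda\|=4$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda$ does not generate a curve;
\item $c\lambda$ generates a simple curve for every $c\ge0$ with $c\ne1$.
\end{enumerate}
In particular, for every $r\in(0,1)$ the function $\mu=\lambda/r$ belongs to $\cS$, while $r\mu$ generates no curve.
\end{theorem}

We build $\lambda$ from truncated copies of
\[
 \lambda_\sigma(t)=\sigma\bigl(1-\sqrt{1-t}\bigr),\qquad 0\le t<1,\quad\sigma\ge4,
\]
for which~\eqref{eq:loewner} was solved by Kager, Nienhuis and Kadanoff~\cite{KNK}; see also~\cite{LMR}. Each piece is aimed at the starting point of the preceding piece, so the tip moves back and forth across a fixed distance. When the driving function is multiplied by $c>1$, the pieces miss their targets and their diameters become summable.

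Let $a_\sigma\le b_\sigma$ be the roots of $w^2-\sigma w+4$. Thus $a_4=b_4=2$, and $0<a_\sigma<2<b_\sigma$ for $\sigma>4$. For the chain driven by $\lambda_\sigma$, put
\[
 F_{\sigma,\eps}(w)=f_t\bigl(\lambda_\sigma(t)+\eps w\bigr),
 \qquad \eps=\sqrt{1-t}\in(0,1],\quad w\in\Hbar .
\]
The tip of the curve at time $t$ is $F_{\sigma,\eps}(0)$. It lies in $\Hup$ when $\eps<1$, by Lemma~\ref{lem:lipschitz}. Let
\[
 \Gamma_\sigma=\{F_{\sigma,\eps}(0):0<\eps\le1\}\cup\{b_\sigma\}.
\]
By~\eqref{eq:box}, $\Gamma_\sigma$ lies in the rectangle $[0,\sigma]\times[0,2]$.

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $J$ be $\{4\}$ or a compact subset of $(4,\infty)$, and let $R,\rho>0$. Then $F_{\sigma,\eps}(w)\to b_\sigma$ as $\eps\downarrow0$, uniformly for $\sigma\in J$ and $w$ in
\[
 E_\sigma(R,\rho)=\{w\in\Hbar:|w|\le R,\ |w-a_\sigma|\ge\rho\}.
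\]
\item For $0<\eps<1$ there are $\theta^+(\eps)\in(0,1)$ and $\theta^-(\eps)\in(0,3/\eps]$ with
\[
 F_{4,\eps}\bigl(2\theta^+(\eps)\bigr)=F_{4,\eps}\bigl(-2\theta^-(\eps)\bigr)=0 .
\]
Moreover, $\theta^+(\eps)\to1$ as $\eps\downarrow0$.
\item For each compact $J\subset(4,\infty)$ there are $R,\rho>0$ such that, for all $\sigma\in J$, $z\in\Gamma_\sigma$ and $0<\eps<1$, both $z$ and $F_{\sigma,\eps}(-\theta^-(\eps)\bar z)$ lie in $E_\sigma(R,\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $w(t)=(g_t(z)-\lambda_\sigma(t))/\sqrt{1-t}$ satisfies
\begin{equation}\label{eq:w}
 \frac{dw}{dt}=\frac{w^2-\sigma w+4}{2w(1-t)} .
\end{equation}
A primitive of $w/(w^2-\sigma w+4)$ on $\Hup$ is
\begin{align*}
 \Phi_\sigma(w)&=\frac{b_\sigma\log(w-b_\sigma)-a_\sigma\log(w-a_\sigma)}{b_\sigma-a_\sigma}\qquad(\sigma>4),\\
 \Phi_4(w)&=\log(w-2)-\frac{2}{w-2}.
\end{align*}
Integration of~\eqref{eq:w} gives
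\begin{equation}\label{eq:Phi}
 \Phi_\sigma\bigl(F_{\sigma,\eps}(w)\bigr)=\Phi_\sigma(w)+\log\eps,\qquad w\in\Hup .
\end{equation}
Uniformly for $\sigma\in J$, the function $\re\Phi_\sigma$ is bounded above on $\Hup\cap E_\sigma(R,\rho)$, and bounded below on $\{w\in\Hup:|w-b_\sigma|\ge\delta\}$ for each $\delta>0$. This proves (a) for $w\in\Hup$. Boundary points follow by continuity.

(b) Take $\sigma=4$ and $t=1-\eps^2$. For real $x\ne0$, let $w_x$ be the value at time $t$ of the solution of~\eqref{eq:w} starting at $x$. Then $F_{4,\eps}(w_x)=x$, and $w_x$ is increasing in $x$. Define $\pm2\theta^\pm(\eps)$ as the limits of $w_x$ as $x\to0^\pm$. Both limits are mapped to $0$ by $F_{4,\eps}$, and they are nonzero because $F_{4,\eps}(0)\in\Hup$.

The constant $2$ solves~\eqref{eq:w}, so $\theta^+<1$. By~\eqref{eq:Phi}, $\re\Phi_4(2\theta^+)=\re\Phi_4(0)-\log\eps$, which forces $\theta^+\to1$. For $x<0$, the inequality $\lambda_4\ge0$ gives $|g_t(x)|\le\sqrt{x^2+4t}$. Hence $2\eps\theta^-\le2+4$.

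(c) By Lemma~\ref{lem:lipschitz} and (a), the map $(\sigma,\eps)\mapsto F_{\sigma,\eps}(0)$ extends continuously to $J\times[0,1]$, with value $b_\sigma$ at $\eps=0$. It never takes the value $a_\sigma$. Hence there is $\rho>0$ with $\dist(a_\sigma,\Gamma_\sigma)\ge4\rho$ for all $\sigma\in J$.

The half-disk $B=\{\zeta\in\Hup:|\zeta-a_\sigma|<4\rho\}$ lies in $F_{\sigma,\eps}(\Hup)$. Its open diameter lies in $(0,\infty)$, where $F_{\sigma,\eps}^{-1}$ has positive boundary values. So $\pi^{-1}\arg F_{\sigma,\eps}^{-1}$ is at most the harmonic measure of the semicircle in $B$. For $|\zeta-a_\sigma|\le\rho$, this harmonic measure is at most $\frac4\pi\arctan\frac14<\frac12$. Consequently,
\[
 |F_{\sigma,\eps}(w)-a_\sigma|\ge\rho\qquad(w\in\Hbar,\ \re w\le0).
\]
This applies to $w=-\theta^-(\eps)\bar z$ with $z\in\Gamma_\sigma$. For such $w$ we also have $|\eps w|\le3(\sigma+2)$, so~\eqref{eq:box} bounds $|F_{\sigma,\eps}(w)|$ in terms of $J$ alone.
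\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We shall choose numbers $\eps_n\in(0,1/30]$ one at a time. Put $t_1=0$, $\lambda(0)=0$ and $\ell_1=e_1=1$. For $n\ge1$, set
\[
 (\theta_n,e_{n+1})=
 \begin{cases}
  (\theta^+(\eps_n),\,e_n),& n\text{ odd},\\
  (\theta^-(\eps_n),\,-e_n),& n\text{ even},
 \end{cases}
\]
and
\[
 \ell_{n+1}=\ell_n\eps_n\theta_n,\qquad t_{n+1}=t_n+\ell_n^2(1-\eps_n^2).
\]
On $[t_n,t_{n+1}]$ define
\begin{equation}\label{eq:driver}
 \lambda(t)=\lambda(t_n)+4e_n\Bigl(\ell_n-\sqrt{\ell_n^2-(t-t_n)}\Bigr).
\end{equation}
By Lemma~\ref{lem:model}(b),
\begin{equation}\label{eq:scales}
 \ell_{n+1}\le\eps_n\ell_n,\qquad \ell_{n+2}\le3\ell_{n+1}\le\ell_n/10\qquad(n\text{ odd}).
\end{equation}
Thus $T=\lim t_n$ is finite and $\lambda$ extends continuously to $[0,T]$. It is Lipschitz on each $[0,t_n]$, so $c\lambda$ generates a simple curve $\gamma^c$ on $[0,T)$ for every $c$.

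\emph{The norm.}
For odd $n$, the function $\lambda$ is monotone on $I_n=[t_n,t_{n+2}]$. By~\eqref{eq:scales}, its variation $V_n$ there lies in $[2\ell_n,4\ell_n]$, so $V_{n+2}\le V_n/5$. The directions on consecutive intervals are opposite. Hence
\begin{equation}\label{eq:signs}
 \lambda-\lambda(T)\ \text{takes both signs in every interval }(T-\delta,T).
\end{equation}
Since $t_{n+2}\le t_{n+1}+\ell_{n+1}^2\le t_n+\ell_n^2$, we have $|\lambda'(v)|\le2/\sqrt{t_{n+2}-v}$ almost everywhere on $I_n$. This gives $|\lambda(t)-\lambda(s)|\le4\sqrt{t-s}$ for $s<t$ in $I_n$.

For arbitrary $s<t<T$, let $v_1,\dots,v_m$ be the variations of $\lambda$ on the successive nonempty sets $[s,t]\cap I_n$, and suppose that $m\ge2$. Then $v_2\ge\dots\ge v_m$, so
\[
 |\lambda(t)-\lambda(s)|=|v_1-v_2+\dots\pm v_m|\le\max\{v_1,v_2\}\le4\sqrt{t-s}.
\]
Therefore $\|\lambda\|\le4$, and~\eqref{eq:lind} proves (ii) for $c<1$.

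\emph{The choice of $\eps_n$.}
Let $c\ge1$ and $\sigma=4c$. Put $R_nz=z$ if $e_n=1$ and $R_nz=-\bar z$ if $e_n=-1$, and define
\[
 G_n^c(z)=f_{t_n}^c\bigl(c\lambda(t_n)+\ell_nR_nz\bigr).
\]
This map depends only on $\eps_1,\dots,\eps_{n-1}$, and it is continuous in $(c,z)$ by Lemma~\ref{lem:lipschitz}. The scaling and reflection symmetries of~\eqref{eq:loewner} give
\begin{equation}\label{eq:piece}
 \gamma^c(t_n)=G_n^c(0),\qquad\gamma^c[t_n,t_{n+1}]\subset G_n^c(\Gamma_\sigma),
\end{equation}
and
\begin{equation}\label{eq:recursion}
 G_{n+1}^c(z)=
 \begin{cases}
  G_n^c\bigl(F_{\sigma,\eps_n}(\theta_nz)\bigr),& n\text{ odd},\\
  G_n^c\bigl(F_{\sigma,\eps_n}(-\theta_n\bar z)\bigr),& n\text{ even}.
 \end{cases}
\end{equation}
By Lemma~\ref{lem:model}(a), $F_{4,\eps}(0)\to2$. We may therefore take $\eps_n$ so small that
\begin{equation}\label{eq:choice1}
 |G_{n+1}^1(0)-G_n^1(2)|<2^{-n}.
\end{equation}

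For odd $n$ we impose a second condition. Let $R,\rho$ be given by Lemma~\ref{lem:model}(c) for $J_n=[4+1/n,4+n]$. Since $\theta^+(\eps)\to1$, we have
\[
 \theta^+(\eps)E_\sigma(R,\rho)\subset E_\sigma(R,\rho/2)\qquad(\sigma\in J_n)
\]
for all small $\eps$. By Lemma~\ref{lem:model}(a) and~\eqref{eq:recursion}, we may take $\eps_n$ so small that also
\begin{equation}\label{eq:choice2}
 |G_{n+1}^c(z)-G_n^c(b_\sigma)|<2^{-n}
 \qquad\bigl(\sigma\in J_n,\ z\in E_\sigma(R,\rho)\bigr).
\end{equation}
This completes the definition of $\lambda$.

\emph{The case $c=1$.}
Write $p_n=\gamma^1(t_n)$. By~\eqref{eq:recursion} and Lemma~\ref{lem:model}(b), $G_{n+1}^1(2)=G_n^1(0)=p_n$. Since $G_1^1$ is the identity,~\eqref{eq:choice1} yields
\[
 p_1=0,\qquad|p_2-2|<\tfrac12,\qquad|p_{n+2}-p_n|<2^{-n-1}.
\]
Hence $|p_n|\le1/3$ for odd $n$, and $|p_n-2|\le2/3$ for even $n$. So $\gamma^1$ has no limit at $T$, which proves (i). By~\eqref{eq:lind}, it follows that $\|\lambda\|=4$.

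\emph{The case $c>1$.}
For all large odd $n$ we have $\sigma\in J_n$. By~\eqref{eq:piece},~\eqref{eq:recursion} and Lemma~\ref{lem:model}(c),
\[
 \gamma^c[t_{n+1},t_{n+3}]\subset G_{n+1}^c(\Gamma_\sigma)\cup G_{n+2}^c(\Gamma_\sigma)
 \subset G_{n+1}^c\bigl(E_\sigma(R,\rho)\bigr).
\]
The last set has diameter at most $2^{1-n}$ by~\eqref{eq:choice2}. Thus $\gamma^c$ extends continuously to $T$.

As $t\uparrow T$, the maps $f_t^c$ converge locally uniformly to $f_T^c$. By the Carath\'eodory kernel theorem, $H_T$ is the unbounded component of the interior of $\bigcap_{t<T}H_t$. This is the unbounded component of $\Hup\setminus\gamma^c[0,T]$, so $c\lambda$ generates $\gamma^c$ on $[0,T]$.

It remains to exclude collisions. Let $\xi$ be a real solution started at a time $s<T$ to the right of $c\lambda(s)$. It exists and increases on $[s,T)$. By~\eqref{eq:signs}, there is $t\in(s,T)$ with $\xi(t)>c\lambda(t)>c\lambda(T)$. Hence $\xi-c\lambda$ stays bounded away from $0$ near $T$, and $\xi$ exists on $[s,T]$. Solutions on the left are treated in the same way. Lemma~\ref{lem:simple} now gives $c\lambda\in\cS$.
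\end{proof}

\section{Hitting times and the class $\cQ$}\label{sec:hitting}

For $t\in(0,T]$ and real $d\ne0$, consider the real form of~\eqref{eq:back},
\begin{equation}\label{eq:realback}
 X_u=d+\lambda(t)-\lambda(t-u)-\int_0^u\frac{2\,ds}{X_s}.
\end{equation}
Given $A>0$, we say that $\lambda$ has property $(P_A)$ if, for all $t$ and $d$, a zero-free solution on $[0,v]\subset[0,t]$ can exist only when $v\le Ad^2$.

Hitting-time bounds of this kind were used in~\cite{MR,Lind} to control the conformal welding when $\|\lambda\|<4$. We need a version with no restriction on the norm. In place of welding, we confine the backward flow to a cone, an approach used in~\cite{RTZ}.

\begin{proposition}\label{prop:hitting}
A function $\lambda$ belongs to $\cQ$ if and only if $\|\lambda\|<\infty$ and $\lambda$ has property $(P_A)$ for some $A$.
\end{proposition}

The following comparison lemma allows an error term in~\eqref{eq:realback}.

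\begin{lemma}\label{lem:compare}
Let $\lambda$ have property $(P_A)$. Suppose that $U$ is continuous and zero-free on $[0,v]\subset[0,t]$, and that
\[
 U_u=d+e(u)+\lambda(t)-\lambda(t-u)-\int_0^u\frac{2\,ds}{U_s},
\]
where $e(0)=0$ and $(\sgn d)\,e(u)<|d|$ on $[0,v]$. Then $v\le4Ad^2$.
\end{lemma}
\begin{proof}
By symmetry, assume that $d>0$. Let $X$ solve~\eqref{eq:realback} with initial value $2d$, and put $\Delta=U-e-X$. Then
\[
 \Delta(0)=-d,\qquad\Delta'=\frac{2(U-X)}{UX}.
\]
Up to a first time at which $U=X$, the function $\Delta$ would decrease. At that time we would have $U-X=\Delta+e\le-d+e<0$, a contradiction. Hence $X$ exists on $[0,v]$ and satisfies $X>U>0$. Property $(P_A)$ gives $v\le A(2d)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hitting}]
Suppose first that $\lambda\in\cQ$. Then $\|\lambda\|<\infty$ by~\cite{MR}. Let $\varphi$ be a $K$-quasiconformal self-map of $\Hup$ fixing $\infty$, with $\varphi([0,iy_t])=\gamma[0,t]$ for each $t$. Then
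\[
 \psi_t(z)=g_t\Bigl(\varphi\bigl(\sqrt{z^2-y_t^2}\,\bigr)\Bigr)
\]
is a $K$-quasiconformal self-map of $\Hup$ fixing $\infty$, and $\psi_t(0)=\lambda(t)$. For $s<t$ and $q=(y_t^2-y_s^2)^{1/2}$, we have $g_{s,t}(\psi_s(z))=\psi_t(\sqrt{z^2+q^2})$. Therefore
\[
 \xi^\pm:=\lim_{x\to\lambda(s)^\pm}g_{s,t}(x)=\psi_t(\pm q).
\]
By the Beurling--Ahlfors theorem~\cite{BA}, the ratio of $\xi^+-\lambda(t)$ to $\lambda(t)-\xi^-$ lies in $[1/k,k]$, where $k$ depends only on $K$. The distance $W$ between two real solutions on opposite sides of $\lambda$ satisfies $W'\ge8/W$, so $\xi^+-\xi^-\ge4\sqrt{t-s}$. It follows that
\[
 |\xi^\pm-\lambda(t)|\ge\frac{4\sqrt{t-s}}{1+k}.
\]
A zero-free solution of~\eqref{eq:realback} on $[0,v]$, read in reverse, gives a real solution of~\eqref{eq:loewner} that starts at time $s=t-v$ and ends at $\lambda(t)+d$. This endpoint lies outside $(\xi^-,\xi^+)$. Thus $(P_A)$ holds with $A=(1+k)^2/16$.

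Conversely, let $M=\|\lambda\|<\infty$ and assume $(P_A)$. Take $z=\lambda(t)+iy$ in~\eqref{eq:back}, and write $Z=U+iY$. Then $U_0=0$ and $Y'=2Y/|Z|^2$. We claim that
\begin{equation}\label{eq:cone}
 |U_u|\le BY_u,\qquad\text{where}\quad B=L\bigl(1+M\sqrt{5A}\bigr),\quad L=(5\sqrt A)^{1/2}.
\end{equation}
Suppose that $|U_u|>LY_u$. Let $a<u$ be the last earlier time at which $|U_a|=LY_a$, and put $d=U_a$. On $[0,u-a]$, the function $v\mapsto U_{a+v}$ satisfies the equation of Lemma~\ref{lem:compare}, with $t-a$ in place of $t$ and
\[
 e'=\frac2U-\frac{2U}{|Z|^2}=\frac YU\,Y'.
\]
On this interval $(Y^2)'\le4/L^2$. Hence
\[
 |e(v)|\le\frac{Y_{a+v}-Y_a}{L}\le\frac{2\sqrt v}{L^2},
\]
which is less than $|d|$ when $v\le5Ad^2$. If $u-a\ge5Ad^2$, this contradicts the lemma. So $u-a<5Ad^2$, and
\[
 |U_u|\le|d|+M\sqrt{u-a}\le BY_a\le BY_u .
\]
This proves~\eqref{eq:cone}.

Put $\delta=2/\sqrt{1+B^2}$ and $\beta=B^2/(1+B^2)<1$. By~\eqref{eq:back} and~\eqref{eq:cone}, we have $\delta^2\le(Y^2)'\le4$ and
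\[
 \partial_u\log|f_{t-u,t}'(z)|=\frac{U^2-Y^2}{|Z|^2}\,(\log Y)'\le\beta(\log Y)'.
\]
Thus $|f_{s,t}'(\lambda(t)+iy)|\le(1+4T/y^2)^{\beta/2}$, which is integrable at $y=0$. The limit $\gamma_s(t)=\lim_{y\downarrow0}f_{s,t}(\lambda(t)+iy)$ therefore exists uniformly, and $\lambda$ generates the curve $\gamma=\gamma_0$. Moreover,
\begin{equation}\label{eq:tip}
\begin{gathered}
 \delta\sqrt{t-s}\le\im\gamma_s(t)\le2\sqrt{t-s},\\
 |\re\gamma_s(t)-\lambda(s)|\le B\im\gamma_s(t).
\end{gathered}
\end{equation}
In particular, $\gamma(t)=f_s(\gamma_s(t))\in H_s$ for $s<t$. So $\gamma$ is simple, and it lies in a nontangential cone at $\gamma(0)$.

By~\cite[Lemma~2.3]{MR}, such a curve is a quasislit provided that it is a quasiarc, that is,
\begin{equation}\label{eq:turning}
 \diam\gamma[s,t]\le C|\gamma(t)-\gamma(s)|\qquad(s<t).
\end{equation}
Let $h=\sqrt{t-s}$ and $s'=\max\{0,s-h^2\}$. By~\eqref{eq:tip}, $\diam\gamma_{s'}[s,t]\le Ch$. By~\eqref{eq:back} and~\eqref{eq:tip}, $|f_{s',s}'(\gamma_s(t))|\ge e^{-2/\delta^2}$. The point $\gamma_{s'}(s)$ lies on the boundary of $f_{s',s}(\Hup)$, so Koebe's one-quarter theorem gives
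\[
 |\gamma_{s'}(t)-\gamma_{s'}(s)|\ge\tfrac14\delta e^{-2/\delta^2}h .
\]
Thus the inequality in~\eqref{eq:turning} holds with $\gamma_{s'}$ in place of $\gamma$. If $s'=0$, we are done. Otherwise~\eqref{eq:tip} shows that $(\gamma_{s'}[s,t]-\lambda(s'))/h$ lies in a compact subset of $\Hup$ depending only on $B$. By Koebe's distortion theorem, $f_{s'}$ changes ratios of distances on $\gamma_{s'}[s,t]$ by a bounded factor. This proves~\eqref{eq:turning}.
\end{proof}

\section{Contractibility of $\cQ$ in the H\"older space}\label{sec:topology}

In this section we identify driving functions that differ by a constant, so that $\Lip$ is a Banach space.

\begin{theorem}\label{thm:star}
The class $\cQ$ is an open subset of $\Lip$, and $r\lambda\in\cQ$ whenever $\lambda\in\cQ$ and $0\le r\le1$. In particular, $(\lambda,r)\mapsto r\lambda$ is a strong deformation retraction of $\cQ$ onto the driving function of the vertical slit.
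\end{theorem}
\begin{proof}
Let $\lambda\in\cQ$. By Proposition~\ref{prop:hitting}, it has property $(P_A)$ for some $A$.

Suppose that $\|\mu-\lambda\|<1/\sqrt{5A}$. A zero-free solution of~\eqref{eq:realback} for $\mu$ satisfies the equation of Lemma~\ref{lem:compare} with
\[
 e(u)=(\mu-\lambda)(t)-(\mu-\lambda)(t-u).
\]
Since $|e(u)|<|d|$ for $u\le5Ad^2$, the solution cannot exist on $[0,5Ad^2]$. Thus $\mu$ has property $(P_{5A})$, and $\mu\in\cQ$ by Proposition~\ref{prop:hitting}.

Now let $0<r<1$, and let $X$ be a zero-free solution of~\eqref{eq:realback} for $r\lambda$ on $[0,v]$. Then $U=X/r$ satisfies the equation of Lemma~\ref{lem:compare} with initial value $d/r$ and
\[
 e(u)=-\Bigl(\frac1{r^2}-1\Bigr)\int_0^u\frac{2\,ds}{U_s}.
\]
Here $(\sgn d)\,e\le0$, so $v\le4Ad^2/r^2$. Hence $r\lambda$ has property $(P_{4A/r^2})$ and belongs to $\cQ$. The cases $r=0$ and $r=1$ are trivial.
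\end{proof}

Since $\cQ$ is invariant under $\lambda\mapsto-\lambda$, each family of multiples has a single threshold.

\begin{corollary}\label{cor:threshold}
For every nonconstant $\lambda\in\Lip$ there is a number $c_*(\lambda)\in[4/\|\lambda\|,\infty]$ such that $c\lambda$ generates a quasislit if and only if $|c|<c_*(\lambda)$.
\end{corollary}

This applies, for example, to the multiples of the Weierstrass function studied by Lind and Robins~\cite{LR}. For the function of Theorem~\ref{thm:simple} we have $c_*=1$, so none of its simple curves with $c>1$ is a quasislit.

Starlikeness cannot be improved to convexity.

\begin{proposition}\label{prop:nonconvex}
The functions
\[
 \lambda_\pm(t)=\sqrt{1-t}\,\bigl(5\pm6\cos\log(1-t)\bigr),\qquad 0\le t<1,
\]
with $\lambda_\pm(1)=0$, belong to $\cQ$. Their average does not belong to $\cS$.
\end{proposition}
\begin{proof}
The average is $5-\lambda_5$. Its curve tends to a real point as $t\uparrow1$, by Lemma~\ref{lem:model}(a) and reflection.

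Write $\lambda_\pm(t)=\omega(1-t)$. Then $|\omega(s)|\le11\sqrt s$ and $|\omega'(s)|\le12/\sqrt s$, so $\|\lambda_\pm\|\le24$. With $\tau=1-t$, equation~\eqref{eq:realback} becomes
\[
 X_u=d+\omega(\tau)-\omega(\tau+u)-\int_0^u\frac{2\,ds}{X_s}.
\]
Let $X$ be zero-free on $[0,v]$. If $12|d|\le\sqrt\tau$, then $|X|'\le-2/|X|+1/|d|$. So $|X|$ decreases at rate at least $1/|d|$, and $v\le d^2$.

If $12|d|>\sqrt\tau$, then for $0\le u\le v$,
\[
 (\sgn d)\,\omega(\tau+u)<|d|+11\sqrt\tau<133|d|.
\]
Put $V=(133d)^2>\tau$. The function $\omega(s)/\sqrt s$ is periodic in $\log s$ and takes both values $11$ and $-1$ on $[V,e^{2\pi}V]$. Hence $(\sgn d)\,\omega\ge133|d|$ somewhere in this interval, and so $v\le e^{2\pi}V$. Thus $(P_A)$ holds with $A=133^2e^{2\pi}$, and Proposition~\ref{prop:hitting} applies.
\end{proof}

\section{Further questions}\label{sec:questions}

For $\lambda\in\cS$, let $N(\lambda)$ be the set of $r\in(0,1)$ for which $r\lambda$ generates no curve. By Theorem~\ref{thm:simple} it can be any single point, and by Theorem~\ref{thm:star} it is empty when $\lambda\in\cQ$. Which sets occur as $N(\lambda)$, and can $N(\lambda)$ contain an interval? Must $N(\lambda)$ be empty if the maps $f_t$ driven by $\lambda$ are uniformly H\"older continuous on bounded sets?

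\end{document}
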